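# Canonical measures and self-similar limits of the Kähler-Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the weak Kähler-Ricci flow on a projective log canonical pair of intermediate Kodaira dimension which has a good minimal model. The log canonical divisor need not be nef, and the initial Kähler class is arbitrary. The rescaled volume forms converge to the canonical measure. If the minimal log canonical centers of the general fibre have codimension $k>0$, all the volume escapes to them. On a logarithmic scale, the potential then converges to the sum of the twisted Kähler-Einstein potential and a self-similar convex profile in $k$ real variables.

## 1 Introduction

Song and Tian [ST1] proved that the normalized Kähler-Ricci flow on a projective manifold with semi-ample canonical bundle converges to a twisted Kähler-Einstein current on the canonical model. By an elliptic method, they also constructed a canonical measure on manifolds which are not minimal.

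In the smooth semi-ample case, the convergence is now known to hold smoothly away from the singular fibres [TWY, HLT] and in the Gromov-Hausdorff sense [LTZ]. The flow was continued through surgeries in [ST2], and weak convergence on klt minimal models was proved in [EGZ]. For varieties of general type, the nef hypothesis was removed in [To, Da], and log canonical singularities were treated in [LZ, CGLS].

In this paper we find the exact asymptotics of the collapsing flow without either the nef or the klt hypothesis.

Let $(X_0,\Delta)$ be a projective log canonical (lc) pair with rational boundary, of dimension $n$ and Kodaira dimension $0<\kappa<n$. We assume that it has a good minimal model. This holds if $K_{X_0}+\Delta$ is semi-ample, and it has recently been announced in general (see [HL]). Given a Kähler form $\omega_0$, consider

$$\partial_t\omega=-\mathrm{Ric}(\omega)+[\Delta]-\omega,\qquad \omega(0)=\omega_0. \tag{1.1}$$

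We work on a log resolution $X$ on which the Iitaka fibration is a morphism $f:X\to Y$. Let $E$ be the fixed part of the log canonical divisor. A pluricanonical basis defines a singular volume form $\Omega$ on $X$ and a Fubini-Study form $\chi$ on $Y$. Put $s=e^t-1$ and $dd^c=\sqrt{-1}\partial\bar\partial$. Then (1.1) becomes

$$e^t\omega(t)=\omega_0+s(\chi+[E])+dd^c\phi_s,\qquad (e^t\omega(t))^n=e^{\dot\phi_s}\Omega,\qquad \phi_0=0. \tag{1.2}$$

A *weak solution* is a path of potentials of full Monge-Ampère mass, continuous in $L^1$ for $s\ge0$ and $C^1$ for $s>0$, which solves (1.2) in the non-pluripolar sense. In Section 5.3 we show that the maximal weak solution agrees with the classical ones.

Let $Z_\alpha\subset X$ be the minimal lc centers of the pulled back minimal model which dominate $Y$, and let $k$ be their codimension. If there are none, put $k=0$ and $Z_\alpha=X$. For $k>0$ the pushforward $f_*\Omega$ used in [ST1] is infinite, and we replace it by the pushforward of the residue of $\Omega$ along $Z_\alpha$. This gives a current $\omega_{can}=\chi+dd^c\psi$ on $Y$ and a measure $\Omega_{can}=e^\psi\Omega$ on $X$ (Section 3). For smooth $X_0$ and $\Delta=0$, this is the canonical measure of [ST1].

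**Theorem A.** *For any Kähler form $\omega_0$, the flow (1.1) has a maximal weak solution for all $t\ge 0$, with the following properties.*

1. *$\omega(t)\to f^*\omega_{can}+[E]$ as currents.*
2. *On a Zariski open set $Y^\circ$, the metric $\omega_{can}$ is smooth and $\mathrm{Ric}(\omega_{can})=-\omega_{can}+\omega_{WP}$.*
3. *There is a constant $c>0$, depending on $\omega_0$ only through its class, such that*
$$\log\frac{e^{(n-\kappa+k)t}\,\omega(t)^n}{c\,\Omega_{can}}\longrightarrow0\quad\text{in }L^1(X).$$
*If the flow is smooth on a Zariski open set, its scalar curvature satisfies $\int_t^{t+1}R\to k-\kappa$ in $L^1(X)$.*

The total volume is of order $e^{-(n-\kappa)t}$, so for $k>0$ the limit in Theorem A carries none of it. Our main result describes the region which does.

Let $s_1,\dots,s_k$ define the boundary divisors through $Z_\alpha$, and put $\ell_i=-\log|s_i|^2$. Let $\Sigma$ be the disjoint union of one cone $(0,\infty)^k$ for each $\alpha$, with coordinates $y$, and let $S=Y^\circ\times\Sigma$. Near $Z_\alpha$, define a map to $S$ by
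$$\pi_\epsilon=(f,\epsilon\ell_1,\dots,\epsilon\ell_k).$$

**Theorem B.** *There is a function $\Psi$ on $\Sigma$, convex on each cone and depending on $\omega_0$ only through its class, with the following properties. Put $\epsilon=1/s$, and $K_t=\pi_\epsilon^{-1}(K)$ for compact $K\subset S$.*

1. *The potentials converge:*
$$\int_{K_t}\Big|\frac{\phi_s}{s}-(\kappa-k)(\log s-1)-(\psi+\Psi)\circ\pi_\epsilon\Big|\,\epsilon^k\Omega\to0.$$
2. *The volume forms converge without loss of mass:*
$$\int_{K_t}\Big|e^{(n-\kappa)t}\omega(t)^n-e^{(\Psi-y\cdot\nabla\Psi)\circ\pi_\epsilon}\epsilon^k\Omega_{can}\Big|\to0,\qquad \lim_{K\uparrow S}\limsup_{t\to\infty}e^{(n-\kappa)t}\!\int_{X\setminus K_t}\!\omega(t)^n=0.$$
3. *For each $\delta>0$ there is $C$ such that the following holds for large $t$, outside a set carrying at most a fraction $\delta$ of the volume. The quotient metric of $\omega(t)$ under $df$ is within a factor $1+\delta$ of $g_{can}$. Its quotient metric under $d\pi_\epsilon$ is within a factor $C$ of $g_{can}+|dy|^2$.*

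Pointwise statements refer to the absolutely continuous part of $\omega(t)$. By part 3, $2\kappa+k$ real directions survive the collapse. By part 1, the fibre potential is asymptotic to the expanding self-similar family $s\Psi(\ell/s)$, up to a function of $s$. We do not prove smooth or Gromov-Hausdorff convergence, nor a local Monge-Ampère equation for $\Psi$.

For $k>0$ the fibres have infinite Calabi-Yau volume, so the semi-flat barriers of [ST1] are not available. Instead we use envelopes to carry a potential from one fibre and one time to all fibres and all large times, and then double the base variable.

Several ideas come from earlier work. The logarithmic rescaling follows [BJ, Li]. Mass estimates on contact sets are inspired by [WN], and the doubling of variables by [Kr]. Weak flows were constructed by time discretization in [BT].

## 2 Preliminaries

### 2.1 Log canonical fibrations

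Let $(X',\Delta')$ be a good minimal model, so it is $\mathbf Q$-factorial and dlt and $K_{X'}+\Delta'$ is semi-ample. Take a common log resolution $p:X\to X_0$, $q:X\to X'$ which maps to a smooth model $Y$ of the canonical model. Then
$$K_X+B=q^*(K_{X'}+\Delta')\sim_{\mathbf Q}f^*L,\qquad K_X+B+E=p^*(K_{X_0}+\Delta).$$
Here $L$ is semi-ample and big, and $E\ge0$ is $q$-exceptional. The components of $B$ and $E$ have simple normal crossings, and the coefficients of $B+E$ are at most $1$. Let $D$ be the part of $B$ with coefficient $1$. It has no component in common with $E$.

We normalize currents of integration so that $dd^c\log\Omega=\chi-[B]$, and we suppress pullbacks. Put $r=n-\kappa$, and fix Kähler forms $\omega_X,\omega_Y$.

Choose a section $\sigma$ of a multiple of $L$, with $|\sigma|\le1$, such that over $Y^\circ=\{\sigma\ne0\}$ the form $\chi$ is Kähler and $f$ is log smooth. Put $\lambda=\log|s_E|^2\le0$, so that $dd^c\lambda=[E]-\Theta_E$ with $\Theta_E$ smooth. Since $\omega_0$ is big, there is an $\frac12\omega_0$-psh function $\tau\le0$ with analytic singularities and with poles along every component of $B$ and $E$.

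For $\epsilon,s>0$, let
$$\mathcal P_{\epsilon,s}=\{u\in L^1(X):\ \epsilon\omega_0+s(\chi+[E])+dd^cu\ge0\}.$$

**Lemma 2.1.** *There is $C_0$ such that, with $a=\min(s,C_0\epsilon)$, we have $u\in\mathcal P_{\epsilon,s}$ if and only if $u+a\lambda$ is $(\epsilon\omega_0+a\Theta_E+s\chi)$-psh.*

*Proof.* By scaling, take $\epsilon=1$. Choose an ample divisor $H$ such that the class of $[H]-\omega_0$ contains a Kähler form $\omega'$. Write $q^*q_*H=H+E'$ with $E'\ge0$. Let $T$ be the current defined by $u$. The class of $T+\omega'+[E']$ is a pullback by $q$ plus $s[E]$. Since $E$ is exceptional and $X'$ is normal, this current dominates $s[E]$. Hence $T\ge(s-C_0)[E]$. The converse is clear. ∎

Put $\theta=\omega_0+C_0\Theta_E$, whose class is big, and $\mathcal Q_{\epsilon,s}=PSH(X,\epsilon\theta+s\chi)$. For $s\ge C_0\epsilon$, adding $C_0\epsilon\lambda$ identifies $\mathcal P_{\epsilon,s}$ with $\mathcal Q_{\epsilon,s}$. For $u$ in either space, let $\omega_u$ be the associated current, and put
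$$MA(u)=\epsilon^{-r}\langle\omega_u^n\rangle,\qquad \mu_\epsilon=\epsilon^k\Omega.$$
The full mass $\mathcal V(\epsilon,s)$ of $MA$ on $\mathcal P_{\epsilon,s}$ is bounded for $\epsilon,s\le1$, and $\mathcal V(\epsilon,s)=s^\kappa\mathcal V(\epsilon/s,1)$.

By Kollár [Ko, (8), Theorem 10, Proposition 14], the minimal lc centers of a general fibre are birational to each other, by maps which preserve the residue of $\Omega$. Integrating the residue over any one of them therefore gives the same smooth volume form $\mu_Y$ on $Y^\circ$.

After a Galois base change, étale over $Y^\circ$, and a resolution over $Y\setminus Y^\circ$, each $Z_\alpha\to Y$ has connected fibres. Pullback preserves our equations, full mass, and the bound $B\le1$. We take all the limits below on this cover, without changing notation. Limits of functions pulled back from $X$ are Galois invariant, so the conclusions descend.

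We normalize the residue so that
$$(\pi_\epsilon)_*\mu_\epsilon\to\mu_Y\otimes dy,$$
with locally uniform convergence of densities on $S$.

### 2.2 Complex Monge-Ampère equations

We use the following facts about big classes.

**(M1)** [BEGZ, §§1, 2] Non-pluripolar products are closed and are local in the plurifine topology. Their masses are bounded by the intersection numbers of any Kähler forms which dominate the reference forms. For potentials locally bounded on a Zariski open set, less singular potentials have larger mass, and bounded differences may be integrated by parts. The Monge-Ampère energy $\mathcal E$ is concave, with derivative $\langle\omega_u^n\rangle$.

**(M2)** [BEGZ, §2] If $u$ has full mass and $v$ is in the same class, then
$$\int_{\{u<v\}}MA(v)\le\int_{\{u<v\}}MA(u).$$
If $u$ has minimal singularities and $MA(u)$ does not charge $\{u<v\}$, then $v\le u$.

Put $\vartheta(x)=\min(x_+,1)$. Integrating the inequality over translates of $u$ gives
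$$\int\vartheta(v-u)MA(v)\le\int\vartheta(v-u)MA(u).$$

**(M3)** (See [GLZ].) Non-pluripolar powers dominate the powers of the absolutely continuous part. For a volume form $dV$, the inequality $\langle\omega_u^n\rangle\ge e^gdV$ is equivalent to $(\omega_u)_{ac}^n\ge e^gdV$. It is also equivalent to the linear inequalities
$$\mathrm{tr}_H\omega_u-n+\log(H^n/dV)\ge g$$
for all smooth Hermitian metrics $H$. It is therefore preserved by averages and by $L^1$ limits of $(u,g)$.

**(M4)** [BEGZ, DDL] Let $\mu\neq0$ have an $L^p$ density, $p>1$. For $\beta>0$, the equation $\langle\omega_u^n\rangle=e^{\beta u}\mu$ has a solution with minimal singularities. The same holds for $\beta=0$ if the masses agree. In that case, if the reference form is semipositive, the oscillation of $u$ is bounded in terms of the form and the $L^p$ norm.

**(M5)** [DT1, DT2] Let $P$ be the largest $\theta'$-psh function below a smooth function $G$. Then $P$ has locally bounded Laplacian on the ample locus. It agrees with $G$ to second order almost everywhere on $\Gamma=\{P=G\}$, and
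$$\langle(\theta'+dd^cP)^n\rangle=1_\Gamma(\theta'+dd^cG)^n.$$

### 2.3 Tropical limits

Let $\epsilon_j\to0$, and abbreviate $\mu_j=\mu_{\epsilon_j}$ and $\pi_j=\pi_{\epsilon_j}$. We write $u_j\rightsquigarrow U$ if
$$\int_{\pi_j^{-1}(K)}|u_j-U\circ\pi_j|\,\mu_j\to0\quad\text{for every compact }K\subset S.$$
Since $E$ contains no $Z_\alpha$, we have $\epsilon_j\lambda\rightsquigarrow0$. So the identification of $\mathcal P$ with $\mathcal Q$ does not affect limits.

A sequence $G_j\mu_j$ of bounded mass is *tame* if two conditions hold:

- the $G_j$ are uniformly integrable on each $\pi_j^{-1}(K)$;
- the upper limit of the mass outside $\pi_j^{-1}(K)$ tends to $0$ as $K\uparrow S$.

Fix $\delta_0>0$ such that $\rho_1=\epsilon\tau+\delta_0\log|\sigma|^2$ is $\frac12(\epsilon\omega_0+\chi)$-psh.

**Lemma 2.2.** *There is $\gamma>0$ such that, for each $\eta>0$, the measures $e^{\eta\rho_1-\gamma\lambda}\mu_\epsilon$ have bounded mass for $\epsilon\le1$ and are tame as $\epsilon\to0$.*

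*Proof.* Choose $\gamma$ so that $B+2\gamma E-D$ has coefficients less than $1$. Work near a point where $l$ components of $D$ meet, on the region $\ell_1\ge\dots\ge\ell_l$. If $l\le k$, the integral is at most $C\epsilon^{k-l}$. If $l>k$, the first $k+1$ components meet only over $\{\sigma=0\}$, so $|\sigma|^2\le Ce^{-\ell_{k+1}}$. The integral is then at most
$$C\epsilon^k\int e^{-c\epsilon(\ell_1+\dots+\ell_k)-c\ell_{k+1}}d\ell\le C.$$

The same bound for $(2\eta,2\gamma)$ gives uniform integrability. The bound for $\eta/2$ shows that there is little mass where $|\sigma|$ is small or some $\epsilon\ell_i$ is large. Over a compact subset of $Y^\circ$, the region where fewer than $k$ of the $\epsilon\ell_i$ exceed $\delta$ has mass $O(\delta+\epsilon)$. ∎

**Lemma 2.3.** *Let $u_j\in\mathcal Q_{\epsilon_j,s}$ with $\sup_Xu_j$ bounded. Along a subsequence, $u_j\to u\in PSH(Y,s\chi)$ in $L^1(X)$ and $u_j\rightsquigarrow U$. The function $U$ is upper semicontinuous, $s\chi$-psh in $z\in Y^\circ$, and convex in $y$. Locally uniformly in $z$,*
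$$u(z)-C|y|\le U(z,y)\le u(z). \tag{2.1}$$
*If $W$ is continuous and $U<W$ on a compact set $K$, then $u_j<W\circ\pi_j$ on $\pi_j^{-1}(K)$ for large $j$.*

*Proof.* An $L^1$ limit is $s\chi$-psh on $X$, so it descends to $Y$.

Near a point of $Z_\alpha$ over $Y^\circ$, take adapted coordinates $(z,\xi,w)$ with $f=z$ and $D=\{w_1\cdots w_k=0\}$. Put $x_i=-\epsilon_j\log w_i$, so that $y=2\mathrm{Re}\,x+O(\epsilon_j)$. We call $(z,\xi,x)$ a *logarithmic chart*. Up to a uniformly small term, $u_j$ is $s\chi$-psh in this chart. It is $2\pi\epsilon_j$-periodic in $\mathrm{Im}\,x$.

On the fibre $X_z$, the function $(u_j-\sup_{X_z}u_j)/\epsilon_j$ is $\theta$-psh and hence bounded in $L^1$. Add a local potential and take the mean over a $\xi$-ball times the torus $|w_i|^2=e^{-l_i}$. The result is convex in $l$, bounded above, and bounded below at a fixed interior point. It is therefore at least $-C(1+|l|)$. So the corresponding mean of $u_j$ is at least $\sup_{X_z}u_j-C(\epsilon_j+|y|)$.

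By compactness of psh functions, a subsequence converges in every $L^p_{loc}$ in each logarithmic chart. The limits are independent of $\mathrm{Im}\,x$ and agree on overlaps. They are psh along the compact connected fibres of $Z_\alpha\to Y^\circ$, so they are independent of $\xi$. This defines $U$.

In the chart, the density of $\mu_j$ is dominated by a fixed $L^p$ function of $\xi$, $p>1$. Hence $u_j\rightsquigarrow U$. The estimate on means gives the lower bound in (2.1), and Hartogs' lemma gives the remaining assertions. ∎

Arguing by contradiction, we obtain for small $\epsilon$
$$\int_{\pi_\epsilon^{-1}(K)}|u-\sup_Xu|\,\mu_\epsilon\le C_K\qquad(u\in\mathcal Q_{\epsilon,1}). \tag{2.2}$$

## 3 Canonical metrics and canonical measures

The general fibre of $Z_\alpha\to Y$ is crepant birational to a klt Calabi-Yau pair. The positivity and singularities of its $L^2$ metric are described in [Ki, Theorem 1.2 and §3]; see also [ST1, §3.1]. We use three consequences.

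- The Weil-Petersson form $\omega_{WP}=\chi-dd^c\log\mu_Y$ is semipositive on $Y^\circ$.
- For large $N$, we have $\mu_Y=|\sigma|^{2N}e^{-H}\omega_Y^\kappa$, where $H$ is quasi-psh and tends to $-\infty$ along $\{\sigma=0\}$.
- For each $\delta>0$, the measure $|\sigma|^{2\delta}\mu_Y$ has an $L^p$ density for some $p>1$.

**Proposition 3.1.** *There is a unique $\psi\in PSH(Y,\chi)$ of full mass with*
$$\langle(\chi+dd^c\psi)^\kappa\rangle=e^\psi\mu_Y.$$
*It is smooth on $Y^\circ$, where $\omega_{can}=\chi+dd^c\psi$ satisfies $\mathrm{Ric}(\omega_{can})=-\omega_{can}+\omega_{WP}$.*

*Proof.* **Step 1. Approximation.** Put $H_l^+=N\log(|\sigma|^2+\delta_l)$, and let $H_l^-$ be a regularized maximum of $H$ and $H_l^+-l$. Both are smooth, and $dd^cH_l^\pm\ge-C\omega_Y$. The volume forms $\nu_l=e^{H_l^+-H_l^-}\omega_Y^\kappa$ are at most $e^l\omega_Y^\kappa$. If $\delta_l\to0$ fast enough, then $(\nu_l-\mu_Y)_+$ is bounded in $L^2$, and $\nu_l\to\mu_Y$ smoothly on $Y^\circ$. By the Aubin-Yau theorem, solve
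$$\omega_l^\kappa=e^{\psi_l}\nu_l,\qquad\omega_l=\chi+\omega_Y/l+dd^c\psi_l.$$

**Step 2. Zeroth order estimates.** The mass bound gives $\psi_l\le C$. For small $\delta$, (M4) gives uniformly bounded functions $w_l\le0$ with $(\chi/2+dd^cw_l)^\kappa=c_l|\sigma|^{2\delta}\nu_l$. Then $w_l+\delta\log|\sigma|^2+\log c_l$ is a subsolution, so
$$\psi_l\ge\delta\log|\sigma|^2-C_\delta. \tag{3.1}$$

**Step 3. Second order estimates.** Choose $\tau_Y\le c\log|\sigma|^2$, smooth on $Y^\circ$, with $\chi+dd^c\tau_Y\ge c\,\omega_Y$. Păun's form of the Aubin-Yau inequality [BBEGZ, Appendix B] reads
$$\Delta_{\omega_l}(\log\mathrm{tr}_{\omega_Y}\omega_l+H_l^-)\ge-C\,\mathrm{tr}_{\omega_l}\omega_Y.$$
For large $C'$, consider $\log\mathrm{tr}_{\omega_Y}\omega_l+H_l^--C'(\psi_l-\tau_Y)$. At its maximum $\mathrm{tr}_{\omega_l}\omega_Y\le C$, and hence $\mathrm{tr}_{\omega_Y}\omega_l\le Ce^{-H_l^-}$. By (3.1), the maximum is bounded above.

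The Evans-Krylov estimates now give a limit $\psi$ which is smooth on $Y^\circ$. It has full mass by (3.1) and (M1), on letting $\delta\to0$. Uniqueness follows from (M2). Taking $dd^c\log$ of the equation gives the formula for the Ricci curvature. ∎

## 4 Comparison of different fibres

### 4.1 Fibre measures

For $u\in\mathcal Q_{\epsilon,s}$, put
$$MF(u)=\binom n\kappa\epsilon^{-r}\langle\omega_u^r\rangle\wedge\chi^\kappa.$$
This does not change if $s$ is increased. Since $\langle\omega_u^r\rangle$ is closed, $f_*MF(u)$ is a constant multiple of $\chi^\kappa$. Let $\mathsf m$ be the supremum of these constants over all $u,\epsilon,s$. It is finite by (M1).

Put $\theta_A=\theta+A\chi$. For $u\in\mathcal Q_{1,A_0}$, expanding $(\omega_u+(A-A_0)\chi)^n$ gives $\mathrm{vol}(\theta_A)\ge(A-A_0)^\kappa\int MF(u)$. Thus
$$\liminf_{A\to\infty}A^{-\kappa}\mathrm{vol}(\theta_A)\ge\mathsf m\int_Y\chi^\kappa. \tag{4.1}$$

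**Lemma 4.1.** *Let $u_j\rightsquigarrow U$ be as in Lemma 2.3. Suppose that $MA(u_j)\ge e^{g_j}\mu_j$ and $g_j\rightsquigarrow g$. After passing to a subsequence, there is a function $F\ge0$ on $S$ with $\int_\Sigma F(z,y)dy\le\mathsf m$ such that:*

1. *$e^g\mu_Y\le F\,(s\chi+dd_z^cU)_{ac}^\kappa$ almost everywhere;*
2. *$\liminf\int\beta_jMF(u_j)\ge\int_S\beta F\chi^\kappa dy$ whenever $0\le\beta_j\le1$ and $\beta_j\rightsquigarrow\beta$.*

*Proof.* Let $F_j$ be the density, with respect to $\mu_j$, of the absolutely continuous part of $MF(u_j)$. For each integer $N$, take a local weak-$*$ limit $F^N\mu_Ydy$ of $(\pi_j)_*(\min(F_j,N)\mu_j)$. Put $F'=\sup_NF^N$ and $F=F'\mu_Y/\chi^\kappa$. The mass bound and part 2 follow.

In a logarithmic chart, let $b_j$ be the $z$-block of $\omega_{u_j}$. It converges weakly to $b=s\chi+dd_z^cU$. Fischer's determinant inequality gives $e^{g_j}\le F_j\det_\chi(b_j)_{ac}$. By the arithmetic-geometric mean inequality, for any Hermitian metric $H$ on $Y$,
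$$(\kappa+1)e^{g_j/(\kappa+1)}1_{\{F_j\le N\}}\le({\det}_\chi H)\min(F_j,N)+\mathrm{tr}_Hb_j.$$

Integrate against $\mu_j$, a nonnegative test function on $S$, and cutoffs in $(z,\xi)$ supported away from $B-D$. Let $j\to\infty$, using $\mu_j\{F_j>N\}\le C/N$. Then let $N\to\infty$ and let the sum of the cutoffs increase to $1$. We obtain an inequality of measures,
$$(\kappa+1)e^{g/(\kappa+1)}\le({\det}_\chi H)F'+\mathrm{tr}_Hb.$$
Taking absolutely continuous parts and minimizing over a countable dense set of $H$ proves part 1. ∎

### 4.2 Envelopes

Let $\zeta\in C_c^\infty(\Sigma)$, and let $\epsilon$ be small. Extend $\zeta(\epsilon\ell_1,\dots,\epsilon\ell_k)$ by zero from a neighborhood of each $Z_\alpha$, and let $\zeta^\epsilon\in C^\infty(X)$ be the sum of these functions. We extend this notation to $\mathcal T=\mathbf R+C_c^\infty(\Sigma)$.

The positive currents $\Theta_\epsilon=C\omega_X+\epsilon^{-1}\sum dd^c|s_i|^{2\epsilon}$, with the sum over the components of $D$, lie in a fixed class. Off $D$ they satisfy
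$$\Theta_\epsilon\ge\omega_X+\epsilon\sum e^{-\epsilon\ell_i}\sqrt{-1}\partial\ell_i\wedge\bar\partial\ell_i,\qquad\pm dd^cg^\epsilon\le C_g\,\epsilon\,\Theta_\epsilon\quad(g\in\mathcal T). \tag{4.2}$$

For $g\in\mathcal T$ and $A\ge1$, let $p=p_{\epsilon,A}(g)$ be the largest $\epsilon\theta_A$-psh function below $g^\epsilon$, and let $\Gamma=\{p=g^\epsilon\}$. Define
$$I_{\epsilon,A}(g,\zeta)=\int_X\zeta^\epsilon MF(p)\Big/\int_Y\chi^\kappa.$$
We write $\delta_A$ for quantities which tend to $0$ as $A\to\infty$, uniformly in small $\epsilon$, when $g$ and $\zeta$ are fixed.

**Lemma 4.2.**

1. *$MF(p)(X\setminus\Gamma)\le\delta_A$. Moreover, for $u\in\mathcal Q_{\epsilon,s}$ and any Borel set $Y'\subset Y$,*
$$\int_{f^{-1}(Y')}\vartheta(u-p)MF(u)\le\int_{f^{-1}(Y')\cap\Gamma}\vartheta(u-p)MF(p)+\delta_A.$$
2. *For fixed $A$, $f_*(\zeta^\epsilon MF(p))-I_{\epsilon,A}(g,\zeta)\chi^\kappa\to0$ in total variation as $\epsilon\to0$.*
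3. *$|I_{\epsilon,A}(g,\zeta)-I_{\epsilon,A}(g',\zeta)|\le C_\zeta\|g-g'\|_\infty$.*
4. *$\limsup_{\epsilon\to0}I_{\epsilon,A}(g,\zeta)-\liminf_{\epsilon\to0}I_{\epsilon,A}(g,\zeta)\le\delta_A$.*

*Proof.* **Part 1.** Put $M=\epsilon^{-n}\langle\omega_p^n\rangle$. By (M5),
$$M=1_\Gamma(\theta+\epsilon^{-1}dd^cg^\epsilon+A\chi)^n.$$
Expand in powers of $A$. By (4.2), the terms of degree less than $\kappa$ are bounded by $CA^{\kappa-1}\Theta_\epsilon^n$. Hence, in total variation,
$$\|A^{-\kappa}M-1_\Gamma MF(p)\|\le C_g/A. \tag{4.3}$$
By (4.1), $MF(p)(\Gamma)\ge\mathsf m\int\chi^\kappa-\delta_A$. Since $f_*MF(p)\le\mathsf m\chi^\kappa$, the first assertion follows.

Apply locality to $\max(u,p+c)$. With all integrals on $X$ restricted to $f^{-1}(Y')$,
$$\int_{\{u>p+c\}}MF(u)+\int_{\{u<p+c\}}MF(p)\le\mathsf m\int_{Y'}\chi^\kappa\le\int_\Gamma MF(p)+\delta_A.$$
Integrating over $c\in(0,1)$ gives the second assertion.

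**Part 2.** The closed current $T_p=\epsilon^{-r}\langle\omega_p^r\rangle$ comes from the fixed class $\theta_A$. By (4.2) and (M1),
$$dd^cf_*(\zeta^\epsilon T_p)=f_*(dd^c\zeta^\epsilon\wedge T_p)$$
has mass at most $C_A\epsilon$. By Green's formula on $Y$, the function $f_*(\zeta^\epsilon T_p)$ is within $C_A\epsilon$ of a constant in $L^1$.

**Part 3.** Let $p'=p_{\epsilon,A}(g')$, so $|p-p'|\le C\|g-g'\|_\infty$. Integration by parts gives
$$\int\zeta^\epsilon(MF(p)-MF(p'))=\binom n\kappa\epsilon^{-r}\sum_{i=0}^{r-1}\int(p-p')\,dd^c\zeta^\epsilon\wedge\langle\omega_p^i\wedge\omega_{p'}^{r-1-i}\rangle\wedge\chi^\kappa.$$
Now use (4.2) and (M1). The resulting intersection numbers do not depend on $A$, because $\chi^{\kappa+1}=0$.

**Part 4.** Fix $A$. Put $T=1/\epsilon$, $G_T=Tg^{1/T}$, $P_T=Tp$ and $e_g(T)=\mathcal E(P_T)$. We show that $e_g$ is concave up to an integrable error.

Primes on $G,P,M,\Gamma$ denote their values at $T'>T$. Since $P'-P\to0$ uniformly as $T'\to T$, we have $\limsup\Gamma'\subset\Gamma$. The masses of $M'$ and $M$ are equal. It follows that $M'\to M$ in total variation, and that $1_{\Gamma'}\to1$ in measure on
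$$\Gamma_+=\Gamma\cap\{\omega_G^n>0\},\qquad\omega_G=\theta_A+dd^cG.$$
By concavity of $\mathcal E$,
$$\int(G'-G)M'\le e_g(T')-e_g(T)\le\int(G'-G)M.$$
So $\dot e_g=\int\dot G\,M$, which is continuous and bounded.

We have $P'-P\ge G'-G$ on $\Gamma'$, and the reverse inequality on $\Gamma$. With $v=P'-P$, this gives
$$\int(G'-G)(M'-M)\le\int v(M'-M)=-\sum_{i=0}^{n-1}\int\sqrt{-1}\partial v\wedge\bar\partial v\wedge\omega_P^i\wedge\omega_{P'}^{n-1-i}.$$
Restrict the last integrals to $\Gamma_+\cap\Gamma'$ and use (M5). Divide by $(T'-T)^2$ and let $T'\to T$. The upper right derivative of $\dot e_g$ is then at most
$$\int_{\Gamma_+}\Big(\ddot G\,\omega_G^n-n\sqrt{-1}\partial\dot G\wedge\bar\partial\dot G\wedge\omega_G^{n-1}\Big). \tag{4.4}$$

Where this integrand is nonzero, we have locally $G=Tg_0(\ell_J/T)$, with $g_0$ smooth and $cT\le\ell_i\le CT$ for $i\in J$. Use the coframe formed by the $\partial\ell_i$, $i\in J$, and the differentials of the remaining coordinates. In this coframe, those components of a smooth form which involve some $\partial\ell_i$ or its conjugate are exponentially small in $T$.

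The integrand in (4.4) is a bordered determinant. Up to an exponentially small error, it is block diagonal, and one block is the Hessian of $Tg_0(\ell_J/T)$ in $(\ell_J,T)$. This block is singular, because the function is homogeneous of degree one. The volume of the region in this coframe is polynomial in $T$. Hence (4.4) is at most $Ce^{-c'T}$.

Therefore $\dot e_g(T)$ and $e_g(T)/T$ converge as $T\to\infty$. The integration by parts of Part 3, applied to $M$, gives
$$\Big|\frac{e_{g+b\zeta}(T)-e_g(T)}T-b\int\zeta^\epsilon M\Big|\le C_{A,\zeta}\,b^2\qquad(b>0).$$
Thus $\int\zeta^\epsilon M$ converges as $\epsilon\to0$. Part 4 follows from (4.3) and Part 1. ∎

### 4.3 The comparison inequality

**Proposition 4.3.** *Let $u_j,U,F$ be as in Lemma 4.1. Let $\epsilon_j'\to0$ be any other sequence, and let $u_j'\in\mathcal Q_{\epsilon_j',s}$ have full mass and bounded supremum. Suppose that $u_j'\rightsquigarrow U'$, and that $MA(u_j')=e^{g_j'}\mu_{\epsilon_j'}$ is tame with $g_j'\rightsquigarrow g'$. Then, for almost every $z_0$ and every $c\in\mathbf R$, the function $W(z,y)=s\psi(z)+U(z_0,y)+c$ satisfies*
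$$\int_S\vartheta(W-U')\,F(z_0,y)\,(s\omega_{can})^\kappa dy\le\int_S\vartheta(W-U')\,e^{g'}\mu_Ydy. \tag{4.5}$$

*Proof.* The map $z\mapsto(z,U(z,\cdot),F(z,\cdot))$ takes values almost everywhere in the separable metric space $Y^\circ\times C(\Sigma)\times L^1(\Sigma)$. For almost every $z_0$, each neighborhood of its image has a preimage of positive measure. Fix such a $z_0$, and put $U_0=U(z_0,\cdot)$ and $F_0=F(z_0,\cdot)$.

The function $\vartheta(W-U')$ is lower semicontinuous. So on the left of (4.5) we may replace it by a finite sum
$$\zeta=\sum_l\beta_l(z)\zeta_l(y)\le\vartheta(W-U')$$
of products of nonnegative test functions, with $\zeta_l\le1$.

Fix a compact set $Q\subset\Sigma$ containing the supports of the $\zeta_l$, and fix $b\in(0,1)$. Choose $g\in\mathcal T$ such that $g\ge U_0+b^2$ everywhere, $g\le U_0+2b^2$ on $Q$, and $g$ is a constant larger than all $\sup u_j$ outside a compact set.

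**Step 1. The envelope has enough mass.** By Lemma 2.3, $u_j\le g^{\epsilon_j}$ over a neighborhood of $z_0$ for large $j$. In that neighborhood, choose a set $Y'$ of positive measure on which
$$U(z,\cdot)\ge U_0-b^2\ \text{ on }Q,\qquad\|F(z,\cdot)-F_0\|_{L^1}\le b.$$

Apply Lemma 4.2(1) to $u_j$ and $p'=p_{\epsilon_j,A}(g-b\zeta_l)$. On the contact set, $u_j-p'\le b\zeta_l^{\epsilon_j}$. Everywhere, $u_j-p'\ge u_j-(g-b\zeta_l)^{\epsilon_j}$. By Lemma 4.1(2) and Lemma 4.2(2),
$$\int_{Y'\times Q}(b\zeta_l-3b^2)F\chi^\kappa dy\le b\,\liminf_jI_{\epsilon_j,A}(g-b\zeta_l,\zeta_l)\int_{Y'}\chi^\kappa+\delta_A.$$
Divide by $b\int_{Y'}\chi^\kappa$ and use parts 3 and 4 of Lemma 4.2. We obtain
$$\liminf_{\epsilon\to0}I_{\epsilon,A}(g,\zeta_l)\ge\int_\Sigma\zeta_lF_0\,dy-C_\zeta b-\delta_A. \tag{4.6}$$
This lower limit is over all $\epsilon$, so it applies to the second sequence.

**Step 2. Comparison with the second sequence.** Put
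$$p=p_{\epsilon_j',A}(g),\qquad v_j=(s-\epsilon_j'A)\psi+p+c\in\mathcal Q_{\epsilon_j',s}.$$
By (M2),
$$\int\vartheta(v_j-u_j')MA(v_j)\le\int\vartheta(v_j-u_j')MA(u_j'). \tag{4.7}$$
Since $p\le g^{\epsilon_j'}$, tameness bounds the upper limit of the right side by
$$\int_S\big(\vartheta(W-U')+2b^2+1_{\{y\notin Q\}}\big)e^{g'}\mu_Ydy.$$

For the left side, over $Y^\circ$ we have
$$MA(v_j)\ge(s-\epsilon_j'A)^\kappa\,\frac{\omega_{can}^\kappa}{\chi^\kappa}\,MF(p).$$
Apply the last assertion of Lemma 2.3 on the compact sets $\{\zeta\ge\delta\}$. It shows that $\vartheta(v_j-u_j')\ge\zeta\circ\pi_{\epsilon_j'}-o(1)$ on $\Gamma$. By (4.6) and parts 1 and 2 of Lemma 4.2, the lower limit of the left side of (4.7) is at least
$$\int_S\zeta F_0\,(s\omega_{can})^\kappa dy-C_\zeta b-\delta_A.$$
Let $A\to\infty$, then $b\to0$, and then $Q\uparrow\Sigma$. ∎

## 5 The Kähler-Ricci flow

### 5.1 Reduction and construction of the flow

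The substitution
$$\phi_s^\epsilon=\epsilon\phi_{s/\epsilon}+(\kappa-k)s\log\epsilon \tag{5.1}$$
turns (1.2) into $MA(\phi_s^\epsilon)=e^{\dot\phi_s^\epsilon}\mu_\epsilon$, with $\phi_s^\epsilon\in\mathcal P_{\epsilon,s}$. The limit $t\to\infty$ becomes the limit $\epsilon\to0$ at $s=1$.

For $h>0$, put $s_i=ih$. We seek $u_i\in\mathcal P_{\epsilon,s_i}$ of full mass with
$$u_0=0,\qquad MA(u_i)=e^{\dot u_i}\mu_\epsilon,\qquad\dot u_i=(u_i-u_{i-1})/h. \tag{5.2}$$
This scheme is compatible with the rescaling (5.1).

We need a barrier. By (M4), solve
$$(\tfrac12(\epsilon\omega_0+\chi)+dd^c\rho_2)^n=c\,\epsilon^re^{\rho_1/2}\mu_\epsilon,\qquad\sup\rho_2=0.$$
By Lemma 2.2, $c$ is bounded below for $\epsilon\le1$. So $\rho=\rho_1+\rho_2\le0$ is bounded in $L^1$, and $MA(\rho)\ge c\,e^{\rho/2}\mu_\epsilon$.

**Lemma 5.1.** *The scheme (5.2) has a unique solution. The following estimates hold uniformly in $\epsilon\le1$ and $h$.*

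1. *$\dot u_i-n\log s_i$ is nonincreasing in $i$, and $\dot u_i\le u_i/s_i+n$.*
2. *$\|u_i\|_{L^1(X)}\le C(1+s_i)^2$. For $s_i\le1$,*
$$u_i\ge s_i\rho-Cs_i(1+|\log s_i|),\qquad\int e^{u_i/s_i}\mu_\epsilon\le C.$$
3. *Given $\delta,s_*>0$, there are $\eta,N>0$ such that, for $s=s_i\in[s_*,1]$ and $a=\min(s,C_0\epsilon)$,*
$$\int\min\big(e^{\dot u_i},Ne^{\eta\rho_1-a\lambda/s}\big)\mu_\epsilon\ge\mathcal V(\epsilon,s)-\delta. \tag{5.3}$$

*Proof.* **Step 1. Existence.** Take $\epsilon=1$. Let $V_s\ge0$ be the largest element of $\mathcal P_{1,s}$ below $-s\lambda$. It is concave in $s$ and $V_0=0$, so $V_{s+h}-V_s\le-h\lambda$.

Given $\eta\in(0,1)$ and $T>0$, use (M4) to find a bounded $w\le0$ with $(\frac12\omega_0+dd^cw)^n=c\,e^{\eta\tau/T-\lambda}\Omega$. For $s\le T$, put
$$b_s=(1-\eta)V_s+\frac{\eta s}T(\tau+w)-\int_0^s(C-n\log s')\,ds'.$$
For large $C$, we have $MA(b_s)\ge e^{(b_s-b_{s-h})/h}\Omega$.

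Suppose that $u_{i-1}$ lies above all these barriers. Solve the $i$-th equation with $\Omega$ restricted to a compact subset of $\{\tau>-\infty\}$. By (M2), the solutions decrease as the compact set grows, and they stay above $b_{s_i}$. Their limit solves the equation by Bedford-Taylor continuity. It has full mass by (M1), on letting $\eta\to0$. Uniqueness follows from (M2).

**Step 2. Concavity.** Put $r_i=e^{\dot u_i/n}$ and $r_0=0$. Suppose that $r_{i-1}\ge\frac{i-1}ir_i$, and let $v=\frac12(u_{i-1}+u_{i+1})$. Minkowski's inequality gives
$$MA(v)\ge\big(\tfrac12(r_{i-1}+r_{i+1})\big)^n\mu_\epsilon.$$
So $MA(v)$ strictly exceeds $MA(u_i)$ on the set $\{r_{i+1}>\frac{i+1}ir_i\}$. This set has the form $\{v>u_i+c\}$, so it is null by (M2). By induction $r_i/i$ is nonincreasing. Averaging over the earlier steps gives $\dot u_i\le u_i/s_i+n$.

**Step 3. Zeroth order estimates.** For $s\le1$, the function $s\rho-\int_0^s(C-n\log s')ds'$ is a subsolution of the scheme. This gives the lower bound. The exponential bound is Jensen's inequality, since $u_i/s_i$ is the mean of $\dot u_1,\dots,\dot u_i$.

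Together with (2.2), the exponential bound controls $\sup(u_i+C_0\epsilon\lambda)$ for small $\epsilon$. For $\epsilon$ bounded away from zero, ordinary compactness does the same. This gives the $L^1$ bound for $s_i\le1$, and rescaling gives it for $s_i>1$.

**Step 4. Volume estimates.** Let $V$ be the largest element of $\mathcal P_{\epsilon,s}$ below $-a\lambda$. By (M5), $MA(V)\le C\omega_X^n$, and this measure is supported on $\{V=-a\lambda\}$. Put $v=(1-\eta)V+\eta s\rho_1+N'$. Since $u_i+a\lambda\le C$, on that support we have
$$v-u_i\ge\eta(a\lambda+s\rho_1)+N'-C.$$
For small $\eta$ and large $N'$, (M2) therefore gives $\int_{\{v>u_i\}}MA(u_i)\ge\mathcal V(\epsilon,s)-\delta$. On $\{v>u_i\}$, part 1 gives $\dot u_i\le\eta\rho_1-a\lambda/s+N'/s+n$. This proves (5.3). ∎

Call a path $\phi_s'\in\mathcal P_{\epsilon,s}$, $s>0$, a *subsolution* if it is locally absolutely continuous in $L^1$, satisfies $MA(\phi_s')\ge e^{\dot\phi_s'}\mu_\epsilon$ for almost every $s$, and has $(\phi_s')_+\to0$ in $L^1$ as $s\to0$. Let
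$$d\gamma_i(s)=\frac{(s/h)^{i-1}}{(i-1)!}e^{-s/h}\frac{ds}h.$$

**Proposition 5.2.** *There is a weak solution $\phi$ which dominates every subsolution. The function $\phi_s^\epsilon-ns\log s$ is concave in $s$, parts 2 and 3 of Lemma 5.1 hold for $\phi^\epsilon$, and*
$$\int\phi_s^\epsilon\,d\gamma_i(s)\le u_i\le\phi_{s_i}^\epsilon+nh(1+\log i). \tag{5.4}$$

*Proof.* Let $u'$ solve the scheme with step $h/l$. By Lemma 5.1(1),
$$\dot u_{il}'\le(u_{il}'-u_{(i-1)l}')/h+n/i.$$
Induction and (M2) give $u_i\le u_{il}'+nh(1+\log i)$. Under repeated halving of $h$, the solutions thus increase up to summable errors. They converge in $L^1$ to a path $\phi^\epsilon$ with the stated concavity. By Lemma 5.1(2), $\phi_s^\epsilon\to0$ as $s\to0$.

By concavity, the slopes $\dot u_i$ converge in $L^1$ to $\dot\phi_s^\epsilon$ as $s_i\to s$, except for countably many $s$. So $MA(\phi_s^\epsilon)\ge e^{\dot\phi_s^\epsilon}\mu_\epsilon$ by (M3). For fixed $\epsilon$, dominated convergence carries (5.3) to the limit. Hence $e^{\dot\phi^\epsilon_s}\mu_\epsilon$ has full mass, and equality holds. Rescaling extends this from $s<1$ to all times.

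At an exceptional time, the same argument applies to both one-sided derivatives, so they coincide. Thus $\phi^\epsilon$ is a weak solution.

Now let $\phi'$ be a subsolution. Replace it by $\max(\phi',\phi^\epsilon)$. By Jensen's inequality it then has polynomial growth in $L^1$. Put $v_0=0$ and $v_i=\int\phi_s'\,d\gamma_i\in\mathcal P_{\epsilon,s_i}$. By (M3) and integration by parts in $s$,
$$MA(v_i)\ge\exp\Big(\int\dot\phi_s'\,d\gamma_i\Big)\mu_\epsilon=e^{(v_i-v_{i-1})/h}\mu_\epsilon.$$
So $v_i\le u_i$ by (M2), and letting $h\to0$ gives $\phi'\le\phi^\epsilon$. In particular, $\phi^\epsilon$ does not depend on the initial step size, it satisfies (5.1), and (5.4) holds. ∎

### 5.2 Convergence

We now prove Theorems A and B.

**Step 1. The discrete flow converges and splits.** Fix $h=1/N$. We show by induction on $i\le N$ that, as $\epsilon\to0$,
$$u_i\rightsquigarrow s_i\psi(z)+\Psi_i(y).$$
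This holds for $i=0$. Assume it for $i-1$, and write $s=s_i$.

Let $U$ and $U'$ be limits of $u_i$ along two sequences, as given by Lemmas 2.3 and 5.1. Put
$$w=U-s\psi,\qquad\Lambda=e^{(w-\Psi_{i-1})/h},\qquad\nu=\omega_{can}^\kappa=e^\psi\mu_Y,$$
and define $w',\Lambda'$ in the same way. By (5.3) and Lemma 2.2, the measures $MA(u_i)$ are tame. Their limits along the two sequences are the finite measures $\Lambda\,\nu\,dy$ and $\Lambda'\nu\,dy$.

Take $c=-s\psi(z_0)$ in Proposition 4.3, and integrate over $z_0$ with respect to $\nu$:
$$\iiint\vartheta\big(w(z_0,y)-w'(z,y)\big)\big[s^\kappa F(z_0,y)-\Lambda'(z,y)\big]\,d\nu(z_0)\,d\nu(z)\,dy\le0. \tag{5.5}$$

Let $J=(s\chi+dd_z^cU)_{ac}^\kappa/(s^\kappa\nu)$. By Lemma 4.1,
$$s^\kappa F\ge\Lambda/J\ge\Lambda(2-J).$$
For fixed $y$, the function $U(\cdot,y)$ is bounded above, so it extends to an $s\chi$-psh function on $Y$. Since $s\psi$ has full mass, (M2) on $Y$ gives
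$$\int_{\{w>c\}}J\,d\nu\le\int_{\{w>c\}}d\nu\quad\text{for all }c.$$

For fixed $(z,y)$, the product $\vartheta(w(z_0,y)-w'(z,y))\,\Lambda(z_0,y)$ is a nonnegative nondecreasing function of $w(z_0,y)$. Integrating over its level sets, we get
$$\int\vartheta\Lambda J\,d\nu(z_0)\le\int\vartheta\Lambda\,d\nu(z_0).$$
So (5.5) remains true with $\Lambda(z_0,y)$ in place of $s^\kappa F(z_0,y)$.

The new integrand is nonnegative, and it is positive wherever $w(z_0,y)>w'(z,y)$. Hence $w(z_0,y)\le w'(z,y)$ for almost all $(z_0,z,y)$. Exchanging the two sequences gives equality. Thus the limit is unique, and $w$ depends only on $y$. This completes the induction.

**Step 2. Convergence of the potentials.** Let $\|\cdot\|_K$ be the $L^1(\mu_\epsilon)$ norm on $\pi_\epsilon^{-1}(K)$. Apply (2.2) and Lemma 5.1(2) to $\phi_s^\epsilon/\max(s,1)$. They give $\|\phi_s^\epsilon\|_K\le C_K(1+s)^2$. By concavity,
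$$\|\phi_s^\epsilon-\phi_1^\epsilon\|_K\le C_K|s-1|(1+s)^2.$$
The measure $\gamma_N$ has mean $1$, variance $h$ and bounded moments. So (5.4) gives
$$\|\phi_1^\epsilon-u_N\|_K\le C_K\sqrt h,$$
uniformly for small $\epsilon$. By Step 1, there is a function $\Psi$ on $\Sigma$ with
$$\phi_1^\epsilon+\kappa-k\rightsquigarrow\psi+\Psi.$$
This is Theorem B(1).

By Lemma 2.3, $\Psi$ is convex on each cone. By (2.1), it has the same limit $\Psi(0)$ at each vertex, and $\phi_1^\epsilon+\kappa-k\to\psi+\Psi(0)$ in $L^1(X)$. For $\epsilon=(e^t-1)^{-1}$ we have $\omega(t)=(1-e^{-t})\omega_{\phi_1^\epsilon}$, so Theorem A(1) follows. Theorem A(2) is Proposition 3.1.

By (M2), changing $\omega_0$ within its class changes $\phi_s$ by a uniformly bounded amount. This does not affect $\Psi$.

**Step 3. Self-similarity and the volume forms.** By (5.1), $\phi_s^\epsilon=s\phi_1^{\epsilon/s}+(\kappa-k)s\log s$. Therefore, for all $s>0$,
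$$\phi_s^\epsilon\rightsquigarrow s\psi+s\Psi(y/s)+(\kappa-k)(s\log s-s).$$
The same holds in $L^1(X)$, with $\Psi(0)$ in place of $\Psi(y/s)$.

By concavity, $\dot\phi_1^\epsilon$ lies between the forward and backward difference quotients of step $\delta$, up to $O(\delta)$. Both limits are differentiable in $s$ as paths in $L^1_{loc}$. Hence
$$\dot\phi_1^\epsilon\rightsquigarrow\psi+\Psi-y\cdot\nabla\Psi,\qquad\dot\phi_1^\epsilon\to\psi+\Psi(0)\ \text{ in }L^1(X).$$

The second limit is Theorem A(3), with $c=e^{\Psi(0)}$. The assertion on scalar curvature follows from $\partial_t\log\omega^n=-R-n$.

The first limit, together with the tameness given by (5.3), proves Theorem B(2). It also shows that $\mathcal V(\epsilon,1)$ converges to
$$\mathcal V_0=\int_Se^{\psi+\Psi-y\cdot\nabla\Psi}\mu_Ydy.$$

**Step 4. The metric.** Let $\omega$ be the absolutely continuous part of $\omega_{\phi_1^\epsilon}$, and put $M_\epsilon=MA(\phi_1^\epsilon)$. Let $\omega_H$ be the quotient metric of $\omega$ under $df$, and let $a_1,\dots,a_\kappa$ be the eigenvalues of $\omega_{can}$ with respect to $\omega_H$.

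For $b>0$ we have $\phi_1^\epsilon+b\psi\in\mathcal P_{\epsilon,1+b}$, so
$$\int\Big(1+b\sum a_i\Big)M_\epsilon\le\mathcal V(\epsilon,1+b)\to(1+b)^\kappa\mathcal V_0.$$
Letting $b\to0$ gives $\limsup\int\sum a_i\,M_\epsilon\le\kappa\mathcal V_0$.

In a logarithmic chart, $\omega_H$ is at most the $z$-block of $\omega_{\phi_1^\epsilon}$, and this block converges weakly to $\omega_{can}$. Approximate the limiting density in $L^1$ by a continuous function of compact support, and use the cutoffs of Lemma 4.1. We obtain measures $M_\epsilon'\le M_\epsilon$ of mass at least $\mathcal V_0-\delta$ with
$$\int\sum a_i^{-1}M_\epsilon'\le\kappa\mathcal V_0+\delta$$
for small $\epsilon$. Thus $\limsup\int\sum(a_i+a_i^{-1}-2)M_\epsilon'\le C\delta$, and so $a_i\to1$ in measure.

Finally, the $(z,x)$-block of $\omega$ is bounded in $L^1_{loc}$ in each logarithmic chart. Outside a set of small volume, this bounds the quotient metric under $d\pi_\epsilon$ from above. By (M1),
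$$\int\mathrm{tr}_\omega(\chi+\epsilon\Theta_\epsilon)\,M_\epsilon\le C,$$
which by (4.2) bounds it from below outside a set of small volume. This proves Theorem B(3). ∎

### 5.3 Classical solutions

Put $X^*=\{\tau>-\infty\}$. We may choose $\tau$ so that $X^*$ lies in any given Zariski open set. Let $V_s$ be as in Lemma 5.1, and note that $V_s=0$ if $E=0$.

**Proposition 5.3.** *Let $\phi_s'\in\mathcal P_{1,s}$ be continuous on $[0,\infty)\times X^*$ and solve the equation in (1.2) smoothly there for $s>0$. Suppose that, for all $\eta,T>0$,*
$$\phi_s'\ge V_s+\eta\tau-C_{\eta,T}\qquad(0\le s\le T).$$
*If $\phi_0'=0$, then $\phi'=\phi$. For general $\omega_0$-psh initial data, the asymptotics of Theorems A and B hold for $\phi'$, provided that $\ddot\phi_s'\le n/s$.*

*Proof.* The path $\phi'-\sup\phi_0'$ is a subsolution, so it lies below $\phi$.

For the reverse bound, rescale by (5.1). For $s\le1$,
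$$b_s=\epsilon\tau+\frac s2\rho-\int_0^s(C-n\log s')\,ds'$$
satisfies $MA(b_s)\ge e^{\dot b_s}\mu_\epsilon$. By (M3), the function $w=(1-\eta)\phi^\epsilon+\eta b-\phi'^{\,\epsilon}$ satisfies $\partial_sw\le\Delta'w$ in the sense of distributions on $X^*$. Here $\Delta'$ is the Laplacian of the smooth solution.

The function $w$ tends to $-\infty$ uniformly near $X\setminus X^*$. By Hartogs' lemma, $\limsup_{s\to0}\sup w\le\epsilon C_\eta$, where $C_\eta=0$ if $\phi_0'=0$. The maximum principle gives $w\le\epsilon C_\eta$.

If $\phi_0'=0$, let $\eta\to0$. In general, let $\epsilon\to0$ and then $\eta\to0$. This shows that $\phi'$ and $\phi$ have the same rescaled limits. By the assumed concavity, the time derivatives converge as in Step 3. No mass is lost, since the total mass is at most $\mathcal V(\epsilon,1)\to\mathcal V_0$. Step 4 is unchanged. ∎

This applies to the smooth flows of [ST1]. It also applies to the complete flows of Lott and Zhang [LZ] on $X_0\setminus\Delta$, when $(X_0,\Delta)$ is log smooth and reduced, $K_{X_0}+\Delta$ is semi-ample, and the initial metric is a Carlson-Griffiths cusp metric. Their potentials have log-log singularities, and $\ddot\phi_s'\le n/s$ is the usual lower bound for the scalar curvature.
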